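\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lrw}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Recurrent random walks with self-blocking immigration:\\ sharp growth and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent random walkers on $\Z^d$ enter at the origin at rate $\gamma$, but only while the origin is empty. For one-dimensional walks with mean zero and finite variance, Birkner and Sun proved that a Poisson ansatz gives the leading order of the number of particles. We show that it does so if and only if the walk is recurrent, which settles the planar case that they left open. For every recurrent walk we find the exact asymptotics of the error of the ansatz. We also prove that the number of particles is asymptotically Poisson in total variation and obeys a law of the iterated logarithm. In the setting of Birkner and Sun, we obtain the centring from an explicit corrected heat equation, and the fluctuations converge to a Gaussian process with covariance $\sqrt t-\sqrt{t-s}$.
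\end{abstract}

\section{Introduction: model and results}

Let $X$ be a rate $1$ random walk on $\Z^d$ with an irreducible jump kernel $(a_x)_{x\in\Z^d}$, where $a_0=0$. We make no moment or symmetry assumption. In the system of \emph{random walks with self-blocking immigration} (RWSBI), particles move as independent copies of $X$. Immigration is attempted at the times of a Poisson process of rate $\gamma>0$, and an attempt puts a new particle at $0$ exactly when $0$ is empty. Initially there are no particles. We write $\eta_x(t)$ for the occupation numbers and set
\[
N(t):=\sum_x\eta_x(t),\qquad \mu_x(t):=\E\eta_x(t),\qquad m(t):=\E N(t).
\]

If $\eta_0(t)$ were Poisson distributed, then $\mu$ would coincide with the solution of
\begin{equation}\label{rho}
\partial_t\rho=\Lrw\rho+\gamma e^{-\rho_0(t)}\delta_0,\qquad \rho(0)\equiv0,
\end{equation}
where $(\Lrw f)_x=\sum_ya_{x-y}(f_y-f_x)$. This is the \emph{Poisson ansatz}, and it predicts $R(t):=\sum_x\rho_x(t)$ particles at time $t$. Under the assumption
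\begin{equation}\label{finvar}
d=1,\qquad \sum_xxa_x=0,\qquad \sigma^2:=\sum_xx^2a_x<\infty,
\end{equation}
Birkner and Sun \cite[Thm.~1.1]{BS17} proved that $N(t)\sim R(t)\sim\sigma\sqrt{2t/\pi}\,\log t$ almost surely.

Our results are stated in terms of the Green function and the expected range of the walk,
\[
G(t):=\int_0^t\P(X_s=0)\,ds,\qquad L(t):=\log G(t),\qquad r(t):=\E|\{X_s:s\le t\}|.
\]
One always has $t\le r(t)G(t)\le2t$. The first theorem says when the ansatz is valid, and how large its error is.

\begin{teo}\label{T:growth}
For every walk, $\mu_x(t)\le\rho_x(t)$ for all $x$ and $t$. If $X$ is recurrent, then $R(t)\sim r(t)L(t)$, and almost surely
\begin{equation}\label{second}
N(t)=R(t)-(\gamma+o(1))\,\frac{r(t)}{L(t)}\qquad\text{as }t\to\infty.
\end{equation}
If $X$ is transient, then $N(t)/R(t)$ converges a.s.\ to a constant in $(0,1)$.
\end{teo}

Under \eqref{finvar} we have $r(t)\sim\sigma\sqrt{8t/\pi}$, so that a.s.
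\[
R(t)-N(t)\sim\gamma\sigma\sqrt{32t/\pi}\,\big/\log t .
\]
For a planar walk with mean zero and covariance matrix $\Sigma$, we obtain a.s.
\[
N(t)\sim2\pi\sqrt{\det\Sigma}\;\frac{t\log\log t}{\log t},\qquad 1-\frac{N(t)}{R(t)}\sim\frac{\gamma}{(\log\log t)^2}.
\]
The error in \eqref{second} is a deterministic bias. The random fluctuations are much smaller.

\begin{teo}\label{T:fluct}
Let $X$ be recurrent, and put $\bar N(t):=N(t)-m(t)$.
\begin{itemize}
\item[\rm(i)] As $t\to\infty$, $\Var N(t)\sim R(t)$ and $d_{\rm TV}\big(N(t),{\rm Poisson}(m(t))\big)\to0$.
\item[\rm(ii)] Almost surely, $\displaystyle\limsup_{t\to\infty}\frac{\pm\bar N(t)}{\sqrt{2R(t)\log\log t}}=1$ for both signs.
\item[\rm(iii)] If $r$ is regularly varying with index $\alpha$, then $(\bar N(st)/\sqrt{R(t)})_{s\ge0}$ converges in law, in the Skorokhod topology, to a continuous centred Gaussian process $\mathcal G$ with
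\[
\E[\mathcal G_s\mathcal G_{s'}]=(s')^\alpha-(s'-s)^\alpha,\qquad s\le s'.
\]
\end{itemize}
\end{teo}

Under \eqref{finvar}, $\alpha=1/2$, and the limit does not have independent increments. In the planar case above, $\alpha=1$ and the limit is Brownian motion.

By \eqref{second}, one cannot centre at $R(t)$ in Theorem~\ref{T:fluct}. We therefore correct the nonlinearity in \eqref{rho}. For $0=s_0<s_1<\dots<s_k$ let $c_j:=\E|\{X_{s_0},\dots,X_{s_j}\}|$, and let $\mathcal D_k$ be the set of $(s_1,\dots,s_k)$ with $c_k\le7/4$. Define
\begin{equation}\label{W}
W(z):=1+\sum_{k\ge1}(-\gamma)^k\int_{\mathcal D_k}e^{-z(c_k-1)}\prod_{j=1}^k(1-c_j+c_{j-1})\,ds_1\cdots ds_k .
\end{equation}
By Lemma~\ref{L:W} below, the series converges, $W(z)=1-\gamma/z+O(z^{-2})$, and $e^{-z}W(z)$ is positive and decreasing on some interval $[z_0,\infty)$. Let $\Lambda(z):=\gamma e^{-z}W(z)$ for $z\ge z_0$, and $\Lambda(z):=\Lambda(z_0)$ for $z<z_0$. Let $R^*(t)$ be the total mass of the solution of
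\[
\partial_t\rho^*=\Lrw\rho^*+\Lambda(\rho^*_0(t))\delta_0,\qquad\rho^*(0)\equiv0 .
\]

\begin{teo}\label{T:mean}
If $X$ is recurrent, then $m(t)=R^*(t)+O(r(t)G(t)^{-3/5})$. Under \eqref{finvar} the error is $O(t^{1/5})$, and Theorem~\ref{T:fluct} holds with $R^*$ in place of $m$.
\end{teo}

The shape theorem \cite[Thm.~1.2]{BS17} also extends to all recurrent walks.

\begin{teo}\label{T:shape}
Let $X$ be recurrent, and let $f_t:\Z^d\to[-1,1]$ satisfy $\sup_{|s-t|\le1}\|f_s-f_t\|_\infty\to0$ as $t\to\infty$. Then $R(t)^{-1}\sum_x(\eta_x(t)-\rho_x(t))f_t(x)\to0$ almost surely.
\end{teo}

\begin{rmk}[Earlier work]
The model goes back to \cite{B03}, where it is a simplified version of the Palm distribution of a self-catalytic branching system. Local extinction of that system was later proved in \cite{BS19}. The planar problem for RWSBI is posed in \cite[Rem.~1.3]{BS17}, where it is noted that an upper bound in probability is within reach. Krapivsky and Stefanovic \cite{KS14} studied the model with $\gamma=\infty$ by non-rigorous arguments and simulation, and predicted the growth $\pi t\log\log t/\log t$ for planar simple random walk. We know of no earlier result on the second order term or on the fluctuations.

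The main tool here is an entropy inequality for the interacting system, Proposition~\ref{P:ent}. It is modelled on the inequalities of Wu \cite{W00} and Chafa\"\i\ \cite{C04} for Poisson processes, and it uses their method of combining martingales with joint convexity. The new point is that trajectories can be cut into pieces so that removing any one piece leaves a copy of RWSBI. That near equality in a Poincar\'e inequality can be exploited by Stein's method is known; see \cite{DJ13,CFP19}.
\end{rmk}

\begin{rmk}
If $a_0>0$, a time change reduces the model to ours, with $\gamma/(1-a_0)$ in place of $\gamma$. We do not study the fluctuations for transient walks. In the plane, the error bound of Theorem~\ref{T:mean} exceeds $\sqrt{R(t)}$, so there the centring in Theorem~\ref{T:fluct} remains $m(t)$.
\end{rmk}

Section~\ref{S:ineq} proves the entropy inequality. In Section~\ref{S:mean} we expand the probability that the origin is vacant and deduce Theorems~\ref{T:growth}, \ref{T:mean} and \ref{T:shape}. Section~\ref{S:Pois} couples RWSBI with a Poisson system of excursions, and Section~\ref{S:fluct} uses this coupling to prove Theorem~\ref{T:fluct}. The appendices contain the estimates on the walk and on lattice heat equations.

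Constants $c,C$ depend only on $a$ and $\gamma$. We write $\langle f,h\rangle=\sum_xf(x)h(x)$, $p_t(x)=\P(X_t=x)$, $p(t)=p_t(0)$, and $T_0$ for the hitting time of $0$. The tail of the length of an excursion from $0$ is $g(u):=\sum_xa_x\P_x(T_0>u)$. Finally,
\[
v(t):=\P(\eta_0(t)=0),\qquad w(t):=v(t)e^{\mu_0(t)},\qquad\beta(t):=\gamma e^{-\rho_0(t)}.
\]

\section{Poisson-type inequalities}\label{S:ineq}

We call a successful attempt a \emph{birth}. The filtration generated by the attempts and the particle motions is $(\F_t)$. We will also need the system with \emph{forced immigration}, in which further particles enter at $0$ at a constant rate, whatever the configuration. Lemma~\ref{L:seg}, Proposition~\ref{P:ent} and Corollary~\ref{C:sub} hold for it with the same proofs.

\subsection{Adding and removing particles}\label{S:add}

The following monotone coupling is close to the one in \cite[Sect.~3.1]{BS17}. Take a copy $\zeta$ of RWSBI. Add extra particles, either at the initial time, or at $0$ at the times of an independent Poisson process, and let them walk independently. At each birth in $\zeta$, delete one extra particle at $0$ if there is one. Then $\zeta$ together with the extra particles is again a copy of RWSBI, with forced immigration in the second case. Its births are among those of $\zeta$.

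Apply this to compare $\eta(u+\cdot)$ with a system started empty. We find that $\mu_0$ is nondecreasing, that $v$ is nonincreasing, and that
\begin{equation}\label{osc}
\mu_0(t)-\mu_0(t-u)\le m(u)\|p_{t-u}\|_\infty .
\end{equation}
Moreover, given $\F_s$, the increment $N(t)-N(s)$ is stochastically dominated by $N(t-s)$.

The mean solves $\partial_t\mu=\Lrw\mu+\gamma v\delta_0$, so $\mu_x(t)=\gamma\int_0^tv(s)p_{t-s}(x)\,ds$. By the strong Markov property and \eqref{last},
\begin{equation}\label{mu}
\begin{aligned}
\mu_x(t)&=\E_{-x}[\mu_0(t-T_0);T_0\le t]\le\mu_0(t),\\
m(t)&=\int_{[0,t]}\mu_0(t-s)\,dr(s)\le\mu_0(t)r(t).
\end{aligned}
\end{equation}

Now \emph{cut} the trajectory of a particle at every attempt at which it is the only particle at $0$. This splits the trajectories into \emph{segments} $S_1,S_2,\dots$, with starting times $\tau_1<\tau_2<\cdots$. Each segment starts at a birth or at a cut, and is \emph{alive} until the next cut of its particle. We put $S_j(s)=\delta_x$ if the segment is alive and at $x$ at time $s$, and $S_j(s)=0$ if it is not alive. Thus $\eta=\sum_jS_j$.

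\begin{lem}\label{L:seg}
From time $\tau_j$ on, $\eta-S_j$ is a copy of RWSBI with respect to $(\F_t)$. Given $\F_s$ with $S_j$ alive at time $s$, the future of $S_j$ can be realised as a walk independent of the future of $\eta-S_j$, deleted at the first birth of $\eta-S_j$ at which it is at $0$.
\end{lem}

\begin{proof}
Compare transition rates. An attempt at which $\eta-S_j$ occupies $0$ changes neither $\eta-S_j$ nor $S_j$. Suppose that $\eta-S_j$ is vacant at $0$ at an attempt. If $S_j$ is not at $0$, a particle is born. If $S_j$ is at $0$, it is cut, and its continuation joins $\eta-S_j$. In both cases $\eta-S_j$ gains a particle at $0$.
\end{proof}

\subsection{The entropy inequality}

Let $\Phi(x)=x^2$ or $\Phi(x)=x\log x$, and put $\psi(x,y):=\Phi(x)-\Phi(y)-\Phi'(y)(x-y)$. Thus $\psi$ is $(x-y)^2$ or $x\log(x/y)-x+y$, and in both cases it is jointly convex. We write $\Ent Z:=\E[Z\log Z]-\E Z\log\E Z$.

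Fix $t$. We consider measurable functions $F$ of a piecewise constant path of finite configurations on $[0,t]$. We assume that $|F|$ grows at most exponentially in the maximal number of particles. In the logarithmic case we assume that $F>0$ and that $1/F$ obeys such a bound too. Since $N(t)$ is dominated by a Poisson variable, this makes everything below integrable.

\begin{prop}\label{P:ent}
We have $\displaystyle\E\Phi(F(\eta))-\Phi(\E F(\eta))\le\E\sum_{j:\tau_j\le t}\psi\big(F(\eta),F(\eta-S_j)\big)$.
\end{prop}

\begin{proof}
For a path $\omega$ on $[0,s]$, let $F_s(\omega)$ be the mean of $F$ when $\omega$ is continued by the RWSBI dynamics. Put $A_s:=F_s(\eta)$ and $B^j_s:=F_s(\eta-S_j)$. Then $A$ is a martingale. By Lemma~\ref{L:seg}, $B^j$ is a martingale from time $\tau_j$ on. The function $s\mapsto F_s(\omega)$ is Lipschitz between the jumps of $\omega$, because a jump in a short interval has probability at most proportional to the length of the interval.

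For a martingale $Y$ of this kind, a smooth function $H$ and a stopping time $\tau\le t$, the change of variables formula gives
\begin{equation}\label{cov}
\E[H(Y_t)-H(Y_\tau)\mid\F_\tau]=\E\Big[\sum_{\tau<s\le t}\big(H(Y_s)-H(Y_{s-})-\nabla H(Y_{s-})\cdot\Delta Y_s\big)\Bigm|\F_\tau\Big].
\end{equation}
Take $Y=A$ and $H=\Phi$. The left side of the proposition is then seen to equal $\E\sum_{s\le t}\psi(A_s,A_{s-})$.

Next take $Y=(A,B^j)$, $H=\psi$ and $\tau=\tau_j$. All summands in \eqref{cov} are nonnegative, by convexity. At a time $s$ when the walk in $S_j$ makes a step, $B^j$ is continuous. Since $\psi(\cdot,y)-\Phi$ is affine, the summand at such a time equals $\psi(A_s,A_{s-})$. Hence, on $\{\tau_j\le t\}$,
\begin{equation}\label{onej}
\E\big[\psi(F(\eta),F(\eta-S_j))\bigm|\F_{\tau_j}\big]\ge\psi(A_{\tau_j},B^j_{\tau_j})+\E\Big[\sum_{\text{steps }s\le t\text{ of }S_j}\psi(A_s,A_{s-})\Bigm|\F_{\tau_j}\Big].
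\end{equation}
If $S_j$ starts with the arrival of a new particle, then $B^j_{\tau_j}=A_{\tau_j-}$. Every jump of $\eta$ is either such an arrival or a step of exactly one segment. Summing \eqref{onej} over $j$ completes the proof.
\end{proof}

\begin{cor}\label{C:sub}
For bounded $h:\Z^d\to[-1,\infty)$, the function $\theta\mapsto\theta^{-1}\log\E\prod_x(1+\theta h(x))^{\eta_x(t)}$ is nonincreasing on $(0,1]$, and
\begin{equation}\label{sub}
\E\prod_x(1+h(x))^{\eta_x(t)}\le e^{\langle\mu(t),h\rangle}.
\end{equation}
Consequently $w(t)\le1$ and $\Var\eta_0(t)\le\mu_0(t)$. Also, for $\|f\|_\infty\le1$ and $|\lambda|\le1$,
\begin{equation}\label{conc}
\log\E e^{\lambda\langle\eta(t)-\mu(t),f\rangle}\le m(t)\big(e^{|\lambda|}-1-|\lambda|\big)\le\lambda^2m(t).
\end{equation}
\end{cor}

\begin{proof}
For $\theta\in(0,1)$ let $F=\prod_x(1+\theta h(x))^{\eta_x(t)}$ and $\phi(\theta)=\E F$. The segments alive at time $t$ correspond to the particles. So, for $\Phi(x)=x\log x$, the sum in Proposition~\ref{P:ent} equals
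\[
F\sum_x\eta_x(t)\Big(\log(1+\theta h(x))-\frac{\theta h(x)}{1+\theta h(x)}\Big)=F\log F-\theta\,\partial_\theta F .
\]
Thus $\theta\phi'\le\phi\log\phi$, that is, $(\theta^{-1}\log\phi)'\le0$. The limit of $\theta^{-1}\log\phi$ at $0$ is $\langle\mu(t),h\rangle$, which gives \eqref{sub}. For the remaining claims take $h=-\delta_0$ or $h=e^{\lambda f}-1$.
\end{proof}

We will use Herbst's argument in the form given by Boucheron, Lugosi and Massart \cite{BLM03}.

\begin{lem}\label{L:Herbst}
Let $F$ and $V\ge0$ have all exponential moments. Suppose that $\Ent e^{\lambda F}\le\lambda^2\E[Ve^{\lambda F}]$ for $|\lambda|\le\lambda_0$, and that $\log\E e^{\theta V}\le\theta\nu$ for some $\theta\ge2\lambda_0^2$. Then $\log\E e^{\lambda(F-\E F)}\le2\nu\lambda^2$ for $|\lambda|\le\lambda_0$.
\end{lem}

\begin{proof}
Let $Z=e^{\lambda F}$. The variational formula for entropy gives $\theta\E[VZ]\le\Ent Z+\theta\nu\E Z$. Hence $\Ent Z\le2\nu\lambda^2\E Z$. This says that $(\lambda^{-1}\log\E Z)'\le2\nu$, and we integrate from $0$.
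\end{proof}

\section{Proofs of Theorems~\ref{T:growth}, \ref{T:mean} and \ref{T:shape}}\label{S:mean}

The difference $\chi:=\rho-\mu$ solves the linear equation \eqref{lin} with
\begin{equation}\label{fb}
f=\beta\,(1-w),\qquad b=\beta w\,\frac{e^{\chi_0}-1}{\chi_0},
\end{equation}
where the fraction is $1$ if $\chi_0=0$. Since $w\le1$, Lemma~\ref{L:lin}(a) gives $\mu\le\rho$. This is the first claim of Theorem~\ref{T:growth}. The same argument applies when forced immigration is added to both the particle system and \eqref{rho}.

\subsection{The vacancy probability}

Fix $u_*\ge1$ such that $\|p_u\|_\infty\le1/7$ for $u\ge u_*$. Write \eqref{W} as $W=\sum_{k\ge0}(-1)^kW_k$, with $W_0=1$.

\begin{lem}\label{L:W}
The series \eqref{W} converges. As $z\to\infty$, $W(z)=1-\gamma/z+O(z^{-2})$ and $W'(z)=O(z^{-2})$.
\end{lem}

\begin{proof}
On $\mathcal D_k$ we have $2-p(s_k)\le c_k\le7/4$, so $s_k\le u_*$. Hence $|\mathcal D_k|\le u_*^k/k!$, and the series converges because $0\le c_j-c_{j-1}\le1$. By \eqref{pt}, $c_k-1\ge cs_k$ on $\mathcal D_k$. Thus $W_k(z)\le(C/z)^k$ and $|W_k'(z)|\le z^{-1}(C/z)^k$. Finally, $1-p(s)=s+O(s^2)$, so Laplace's method gives
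\[
W_1(z)=\gamma\int_{\{p(s)\ge1/4\}}p(s)e^{-z(1-p(s))}\,ds=\gamma/z+O(z^{-2}).\qedhere
\]
\end{proof}

\begin{prop}\label{P:vac}
If $X$ is recurrent, then $z:=\mu_0(t)\to\infty$ and $w(t)=W(z)+O(ze^{-2z/3})$ as $t\to\infty$.
\end{prop}

\begin{proof}
Consider the event that there is no attempt in $[t-1,t]$ and that no older particle is at $0$ at time $t$. Since $\|p_1\|_\infty<1$, Jensen's inequality gives
\[
v(t)\ge e^{-\gamma}\,\E\prod_x(1-p_1(-x))^{\eta_x(t-1)}\ge e^{-\gamma-C\mu_0(t)}.
\]
If $\mu_0$ were bounded, this would yield $\mu_0(t)\ge\gamma v(t)G(t)\to\infty$. So $z\to\infty$.

Let $t$ be large, $T:=e^{4z/3}$ and $\mathcal E:=ze^{-2z/3}$. By Lemma~\ref{L:rho}, $e^z\le e^{\rho_0(t)}\le CG(t)\le C\sqrt t$, so $T=o(t)$. From \eqref{osc}, \eqref{mu} and Lemma~\ref{L:rw} we get, for $1\le u\le2T$,
\begin{equation}\label{slow}
0\le z-\mu_0(t-u)\le\frac{Cz\,r(u)}{\sqrt t}\le\frac{Cz\sqrt u}{G(t)}\le Cz\sqrt u\,e^{-z}\le1 .
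\end{equation}

\emph{Step 1: an evolution equation.} For summable $h:\Z^d\to[0,1]$ put
\[
Z_s(h):=e^{\langle\mu(s),h\rangle}\prod_x(1-h(x))^{\eta_x(s)},\qquad Y_s(h):=\E Z_s(h).
\]
Then $0\le Y_s(h)\le1$ by \eqref{sub}, and $w(t)=Y_t(\delta_0)$. Let $h_u(x):=\E h(x+X_u)$. Let $h^+$ be $h$ with its value at $0$ replaced by $1$. When we differentiate $Y_{s-u}(h_u)$ in $u$, the terms due to the motion cancel, and we obtain
\begin{equation}\label{evol}
\frac{d}{du}Y_{s-u}(h_u)=\gamma h_u(0)\Gamma(u),\qquad\Gamma(u):=\Cov\big(\one_{\{\eta_0(s-u)=0\}},Z_{s-u}(h_u)\big).
\end{equation}
By the definition of $Y$,
\begin{equation}\label{Gamma}
\Gamma(u)=e^{-\mu_0(s-u)(1-h_u(0))}Y_{s-u}(h_u^+)-v(s-u)Y_{s-u}(h_u).
\end{equation}
In Steps 2 and 3, the estimates are uniform in $s\in[t-u_*,t]$ and $\|h\|_1\le7/4$.

\emph{Step 2: long lags.} Let $z^5\le u\le T$, $k:=u^{1/4}$ and $Z:=Z_{s-u}(h_u)$. By \eqref{pt} and \eqref{mu}, we have $\|h_u\|_\infty\le C/k^2$ and $\langle\mu(s-u),h_u^2\rangle\le C_1z/k^2$. Jensen's inequality and \eqref{sub} give, respectively,
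\[
\E Z\ge e^{-\langle\mu(s-u),h_u^2\rangle}\ge1-C_1z/k^2,\qquad\E Z^k\le e^{k^2\langle\mu(s-u),h_u^2\rangle/2}\le e^{C_1z}.
\]
Put $y:=e^{(C_1+3)z/(k-1)}=1+O(z/k)$. Then $\E[Z;Z>y]\le y^{1-k}\E Z^k\le e^{-3z}$. Since $v(s-u)\le e^{1-z}$,
\[
\Gamma(u)\le v(s-u)(y-\E Z)+e^{-3z}\le Cze^{-z}u^{-1/4}.
\]
We integrate \eqref{evol} over $[z^5,T]$ and use the lower bound on $\E Z$ at $u=T$. This gives
\[
1\ge Y_{s-z^5}(h_{z^5})\ge1-CzT^{-1/2}-Cze^{-z}T^{1/4}\ge1-C\mathcal E .
\]

\emph{Step 3: short lags.} Now integrate \eqref{evol} over $[0,z^5]$, using \eqref{Gamma}. The second term of \eqref{Gamma} contributes $O(z^5e^{-z})$. For $u\ge u_*$ we have $h_u(0)\le1/4$, so on this range the first term contributes $O(z^5e^{-3z/4})$. For $u\le u_*$, \eqref{slow} lets us replace $\mu_0(s-u)$ by $z$ at a cost $O(ze^{-z})$. Hence
\begin{equation}\label{rec}
Y_s(h)=1-\gamma\int_0^{u_*}h_u(0)\,e^{-z(1-h_u(0))}\,Y_{s-u}(h_u^+)\,du+O(\mathcal E).
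\end{equation}

\emph{Step 4: iteration.} For $0=s_0<\dots<s_k$ let
\[
h^{(k)}(x):=\P(x+X_{s_k-s_i}=0\text{ for some }0\le i\le k).
\]
By time reversal, $\|h^{(k)}\|_1=c_k$. With $u=s_{k+1}-s_k$ we have $h^{(k+1)}=(h^{(k)}_u)^+$, and therefore $h^{(k)}_u(0)=1-c_{k+1}+c_k$.

Let $I_k$ be the integral defining $W_k(z)$, with the additional factor $Y_{t-s_k}(h^{(k)})$ in the integrand. In particular $I_0=w(t)$. Apply \eqref{rec} to this factor. The new terms with $c_{k+1}>7/4$ carry a weight $e^{-z(c_{k+1}-1)}\le e^{-3z/4}$. Thus, uniformly in $k$,
\[
I_k=W_k(z)-I_{k+1}+O\big(\mathcal E(\gamma u_*)^k/k!\big).
\]
Since $I_k\to0$, taking the alternating sum proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{T:growth}}

By \eqref{mu} and Lemma~\ref{L:rw}, $m(t)\ge c\sqrt t$ for $t\ge1$. We apply \eqref{conc} and Borel--Cantelli at integer times, and then use that $N$ is monotone and $0\le m'\le\gamma$. This shows that for every walk
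\begin{equation}\label{as}
N(t)-m(t)=O\big(\sqrt{m(t)\log t}\,\big)\quad\text{a.s.}
\end{equation}

\emph{Recurrent case.} Lemma~\ref{L:rho} gives $R\sim rL$. Since $r\ge c\sqrt t$ and $L\le C\log t$, the error in \eqref{as} is $o(r/L)$. It remains to show that
\begin{equation}\label{bias}
R(t)-m(t)\sim\gamma r(t)/L(t).
\end{equation}
By Proposition~\ref{P:vac} and Lemma~\ref{L:W}, $1-w\sim\gamma/\mu_0$. As $w$ is continuous and positive, $\inf w>0$. In \eqref{fb} we therefore have $b\ge c\beta$ and $f/b\le(1-w)/w\to0$. Lemma~\ref{L:lin}(d) now yields
\begin{equation}\label{murho}
\mu_0(t)=\rho_0(t)+o(1)\sim L(t).
\end{equation}
It follows that $f/b\sim\gamma/L$. By Lemma~\ref{L:lin}(a),
\[
R(t)-m(t)=\int_0^t\frac{f(s)}{b(s)}\,b(s)q(s,t)\,ds .
\]
Since $\beta$ is nonincreasing and $\beta G\to\infty$, Lemma~\ref{L:lin}(c) shows that the measure $b(s)q(s,t)\,ds$ on $[0,t]$ has mass $(1+o(1))r(t)$. Let $t':=t/L(t)^4$. By Lemma~\ref{L:lin}(b) and \eqref{scal}, the mass of $[0,t']$ is at most $r(t')\le Cr(t)/L(t)^2$. Also by \eqref{scal}, $L(s)\sim L(t)$ uniformly on $[t',t]$. As $f/b$ is bounded, \eqref{bias} follows.

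\emph{Transient case.} The monotone limits $\mu_\infty,v_\infty,\rho_\infty$ of $\mu_0,v,\rho_0$ satisfy
\[
\mu_\infty=\gamma G(\infty)v_\infty,\qquad\rho_\infty=\gamma G(\infty)e^{-\rho_\infty}.
\]
By \eqref{as}, $N(t)/R(t)\to v_\infty e^{\rho_\infty}=\mu_\infty/\rho_\infty\in(0,1]$ a.s.

Suppose that the limit is $1$. Then $v_\infty=e^{-\mu_\infty}$. By Corollary~\ref{C:sub},
\[
\log v(t)\le\theta^{-1}\log\E(1-\theta)^{\eta_0(t)}\le-\mu_0(t),\qquad0<\theta<1 .
\]
So $\eta_0(t)$ converges in law to a Poisson variable with mean $\mu_\infty>0$. Its moments converge too, by \eqref{sub}.

Now repeat the proof of Proposition~\ref{P:ent} with $F=\eta_0(t)$ and $\Phi(x)=x^2$. This time keep the first term on the right of \eqref{onej} for the segments that start at a cut in $[t-1,t]$. For these,
\[
A_{\tau_j}-B^j_{\tau_j}=\P(S_j(t)=\delta_0\mid\F_{\tau_j})\ge e^{-1-\gamma}.
\]
Cuts occur at rate $\gamma\one_{\{\eta_0=1\}}$, so
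\[
\Var\eta_0(t)\le\mu_0(t)-\gamma e^{-2-2\gamma}\int_{t-1}^t\P(\eta_0(s)=1)\,ds .
\]
This contradicts the Poisson limit.\qed

\subsection{Proof of Theorem~\ref{T:mean}}

The function $\Lambda$ is nonincreasing and Lipschitz. So $\rho^*-\mu$ solves \eqref{lin} with a bounded $b\ge0$ and with $f=\Lambda(\mu_0)-\gamma v$. By \eqref{murho} and Lemma~\ref{L:rho}, $e^{-\mu_0}\le CL/G$ for large times. Proposition~\ref{P:vac} then gives $|f(s)|\le CG(s)^{-8/5}$ for $s\ge1$. By Lemma~\ref{L:lin}(a) and Lemma~\ref{L:rw},
\[
|R^*(t)-m(t)|\le\int_0^t|f(s)|\,ds\le C+CG(t)^{-8/5}\int_1^t(t/s)^{4/5}ds\le Cr(t)G(t)^{-3/5}.
\]
Under \eqref{finvar} this is $O(t^{1/5})=o(\sqrt{R(t)})$. Such a shift affects none of the statements of Theorem~\ref{T:fluct}.\qed

\subsection{Proof of Theorem~\ref{T:shape}}

Since $\mu\le\rho$, we have $\|\rho(t)-\mu(t)\|_1=R(t)-m(t)=o(R(t))$. The claim along $t_n:=\sqrt n$ therefore follows from \eqref{conc} and Borel--Cantelli. Given $\F_{t_n}$, the number of particles that move or are born in $[t_n,t_{n+1}]$ is dominated by a Poisson variable with mean $(N(t_n)+\gamma)(t_{n+1}-t_n)$. This mean is a.s.\ bounded in $n$, so the number is $o(R(t_n))$ a.s. The changes of $\rho$ in $\ell^1$ over the same intervals are bounded. Together with the assumption on $f_t$, this extends the claim to all $t$.\qed

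\section{Coupling with a Poisson system of excursions}\label{S:Pois}

From now on $X$ is recurrent. Let $\mathbf n$ be the law of a walk $e$ that starts from the distribution $a$ and is absorbed at $0$, so that $g(u)=\mathbf n(e(u)\ne0)$. Let $\Pi$ be a Poisson process of triples $(s,y,e)$, with $s,y>0$ and intensity $ds\,dy\,\mathbf n(de)$, independent of the attempts.

We construct $\eta$ as follows. An atom with $y\le\eta_0(s-)$ sends the $\lceil y\rceil$-th oldest particle at $0$ on the excursion $e$. For $x\ne0$ we then have the first of the following formulas, and the second defines $\widetilde\eta$:
\begin{align*}
\eta_x(t)&=\Pi\{s\le t,\ y\le\eta_0(s-),\ e(t-s)=x\},\\
\widetilde\eta_x(t)&=\Pi\{s\le t,\ y\le\mu_0(s),\ e(t-s)=x\}.
\end{align*}
The $\widetilde\eta_x(t)$, $x\neq0$, are independent Poisson variables with means $\mu_x(t)$. In this section $t$ is large and fixed, and $r,G,L,R,m$ are evaluated at $t$.

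\begin{prop}\label{P:couple}
For $\|f\|_\infty\le1$ and $|\lambda|\le L^{-3}$,
\[
\log\E\exp\Big(\lambda\sum_{x\ne0}f(x)\big(\eta_x(t)-\widetilde\eta_x(t)\big)\Big)\le C\lambda^2R/\sqrt L .
\]
\end{prop}

The reason is that the system soon absorbs a particle added at the origin. Let $Q_s=Q_s(\eta)$ be the conditional probability, given $\eta$, that an independent walk started from $0$ at time $s$ is away from $0$ at all birth times of $\eta$ in $(s,t]$. Put $K:=G^{-1}\int_0^tQ_s\,ds$.

\begin{lem}\label{L:K}
For $0\le\theta\le L^{-2}$, we have $\log\E e^{\theta K}\le C\theta r/L$.
\end{lem}

\begin{proof}
Add forced immigration at rate $1/G$, as in Section~\ref{S:add}, and mark the resulting quantities with a $+$. An extra particle that is away from $0$ at all births of $\eta$ is never deleted. Hence $K\le\E[N^+(t)-N(t)\mid\eta]$. By Jensen, Cauchy--Schwarz and \eqref{conc},
\[
\log\E e^{\theta K}\le\theta(m^+-m)+2\theta^2(m^++m).
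\]
It suffices to show that $m^+-m\le Cr/L$. We know that $m^+\le R^+$ and, by \eqref{bias}, that $R-m\le Cr/L$. The difference $\chi:=\rho^+-\rho$ solves \eqref{lin} with $f=1/G$ and $b=\beta(1-e^{-\chi_0})/\chi_0$. On $[0,t]$ we have $0\le\chi_0\le1$, so $b\ge\beta(t)/2$. By Lemma~\ref{L:lin}(a),(b) and Lemma~\ref{L:rho},
\[
R^+-R\le\frac{2}{\beta(t)G}\int_0^tb(s)q(s,t)\,ds\le Cr/L.\qedhere
\]
\end{proof}

\begin{lem}\label{L:occ}
Let $F=\int_0^tg(t-s)\varphi_s(\eta_0(s))\,ds$, where each $\varphi_s$ is $1$-Lipschitz and $\varphi_s(0)$ is bounded in $s$. For $|\lambda|\le1/8$,
\[
\Ent e^{\lambda F}\le C\lambda^2\,\E\Big[e^{\lambda F}\int_0^tg(t-s)\,\eta_0(s)\,(Q_s+|\lambda|)\,ds\Big].
\]
\end{lem}

\begin{proof}
Write $l=|\lambda|$, $Z=e^{\lambda F}$ and $\Delta_j(s):=\int_s^tg(t-u)\one_{\{S_j(u)=\delta_0\}}du$. Removing $S_j$ changes $F$ by at most $\Delta_j(0)$. So Proposition~\ref{P:ent} gives
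\begin{equation}\label{entocc}
\begin{aligned}
\Ent Z&\le\E\Big[Z\sum_j\big(e^{l\Delta_j(0)}-1-l\Delta_j(0)\big)\Big]\\
&=l\int_0^tg(t-s)\sum_j\E\Big[\one_{\{S_j(s)=\delta_0\}}\,Z\big(e^{l\Delta_j(s)}-1\big)\Big]ds .
\end{aligned}
\end{equation}
Fix $s$ and $j$, and condition on $\F_s$ with $S_j(s)=\delta_0$. Let $\Delta:=\Delta_j(s)$. Let $\zeta$ be the path that equals $\eta$ before time $s$ and $\eta-S_j$ from time $s$ on. By Lemma~\ref{L:seg}, given $\zeta$, the segment is a free walk $X'$ started from $0$ at time $s$ and deleted at the first birth of $\zeta$ at which it is at $0$. Decomposing at the last exit from $0$, we get
\[
\E[\Delta\mid\zeta]=\P(S_j\text{ is alive and not at $0$ at time }t\mid\zeta)\le Q_s(\zeta).
\]
Moreover $\Delta\le\Delta':=\int_s^tg(t-u)\one_{\{X'_u=0\}}du$. The variable $\Delta'$ is the compensator of the number $D$ of excursions of $X'$ that are unfinished at time $t$, and $D\le1$. Hence $\E[2^{-D}e^{\Delta'/2}]\le1$, and so $\E[e^{\Delta/2}\mid\zeta]\le2$.

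Since $|F(\eta)-F(\zeta)|\le\Delta$, it follows that
\[
\E[Z(\eta)(e^{l\Delta}-1)\mid\zeta]\le Z(\zeta)\,\E[l\Delta e^{2l\Delta}\mid\zeta]\le Z(\zeta)\big(lQ_s(\zeta)+Cl^2\big).
\]
By Jensen's inequality, $Z(\zeta)\le e^l\,\E[Z(\eta)\mid\zeta]$. Also $Q_s(\zeta)\le Q_s(\eta)$, because the births of $\eta$ after time $s$ are among those of $\zeta$. Therefore
\[
\E[Z(e^{l\Delta}-1)\mid\F_s]\le Cl\,\E[Z(Q_s+l)\mid\F_s].
\]
Insert this into \eqref{entocc} and use $\sum_j\one_{\{S_j(s)=\delta_0\}}=\eta_0(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:couple}]
Put
\[
\Xi:=\int_0^tg(t-s)\eta_0(s)\,ds,\qquad J:=\int_0^tg(t-s)|\eta_0(s)-\mu_0(s)|\,ds .
\]
In the filtration generated by $\Pi$ and the attempts, $\Xi$ is the compensator of the count $N(t)-\eta_0(t)$. Thus $\E[2^{-N(t)}e^{\Xi/2}]\le1$. Cauchy--Schwarz and \eqref{sub} give $\E e^{\Xi/4}\le e^{m/2}$, and so
\begin{equation}\label{Xi}
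\log\E e^{\theta\Xi}\le2\theta R,\qquad0\le\theta\le1/4 .
\end{equation}
The integral in Lemma~\ref{L:occ} is at most $2\Xi$. Hence Lemma~\ref{L:Herbst} gives $\log\E e^{\theta(J-\E J)}\le C\theta^2R$ for $|\theta|\le c$. Since $\Var\eta_0(s)\le\mu_0(s)$, we have $\E J\le Cr\sqrt L$. Therefore
\begin{equation}\label{J}
\log\E e^{\theta J}\le C\theta r\sqrt L,\qquad0\le\theta\le L^{-1}.
\end{equation}

We now bound the integral in Lemma~\ref{L:occ} more carefully. Split it at $t-s=t/L$. By Lemma~\ref{L:rw}, $r(t/L)\le Cr/\sqrt L$ and $g(t/L)\le1/G(t/L)\le C\sqrt L/G$. Thus
\[
\int_0^tg(t-s)\eta_0(s)Q_s\,ds\le J+\mu_0(t)\big(r(t/L)+g(t/L)GK\big)\le J+Cr\sqrt L+CL^{3/2}K .
\]
So the first hypothesis of Lemma~\ref{L:Herbst} holds with $\lambda_0=2L^{-3}$ and
\[
V=C\big(J+r\sqrt L+L^{3/2}K+L^{-3}\Xi\big).
\]
By H\"older's inequality, Lemma~\ref{L:K}, \eqref{Xi} and \eqref{J}, the second holds with $\theta=L^{-4}$ and $\nu=Cr\sqrt L$. Hence every $F$ as in Lemma~\ref{L:occ} satisfies
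\begin{equation}\label{Fconc}
\log\E e^{\lambda(F-\E F)}\le C\lambda^2r\sqrt L,\qquad|\lambda|\le2L^{-3}.
\end{equation}

Finally, set $f(0)=0$ and $g_f(u):=\int f(e(u))\,\mathbf n(de)$, so that $|g_f|\le g$. Compensating $\Pi$, we write the sum in the proposition as $M+F$, where
\[
F=\int_0^tg_f(t-s)(\eta_0(s)-\mu_0(s))\,ds .
\]
Here $F$ is centred and satisfies \eqref{Fconc}. The term $M$ is the terminal value of a compensated jump martingale, with jumps bounded by $1$ and predictable quadratic variation at most $J$. Thus $\E e^{2\lambda M-4\lambda^2J}\le1$. By Cauchy--Schwarz and \eqref{J},
\[
\log\E e^{\lambda M}\le\tfrac12\log\E e^{4\lambda^2J}\le C\lambda^2r\sqrt L,\qquad|\lambda|\le2L^{-3}.
\]
One more use of Cauchy--Schwarz completes the proof, since $r\sqrt L\sim R/\sqrt L$.
\end{proof}

\section{Proof of Theorem~\ref{T:fluct}}\label{S:fluct}

Let $\widetilde N(t):=\sum_{x\ne0}\widetilde\eta_x(t)$, a Poisson variable with mean $m(t)-\mu_0(t)\sim R(t)$. Put
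\[
D(t):=N(t)-\eta_0(t)-\widetilde N(t).
\]
Then $\E D(t)=0$, and Proposition~\ref{P:couple} gives $\Var D(t)=o(R(t))$. Also $\Var\eta_0(t)\le\mu_0(t)=o(R(t))$.

\subsection{Poisson approximation}

The bounds just stated show that $\Var N(t)\sim R(t)\sim m(t)$. Write $N=N(t)$ and $m=m(t)$. For functions $\varphi$ of at most linear growth, define the quadratic form
\[
\mathcal Q(\varphi):=\E\big[N(\varphi(N)-\varphi(N-1))^2\big]-\Var\varphi(N).
\]
It is nonnegative by Proposition~\ref{P:ent}. Polarising with the identity function gives
\[
\mathcal Q(\varphi,{\rm id})=\E[m\varphi(N)-N\varphi(N-1)],\qquad\mathcal Q({\rm id})=m-\Var N .
\]
Let $A\subset\mathbb N_0$. By \cite[Lemma~1.1.1]{BHJ92}, the Stein--Chen equation
\[
m\varphi(n)-n\varphi(n-1)=\one_A(n)-{\rm Poisson}(m)(A),\qquad n\ge0,
\]
has a bounded solution whose increments are at most $1/m$ in absolute value. For this solution $\mathcal Q(\varphi)\le1/m$. Cauchy--Schwarz for $\mathcal Q$ yields
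\[
d_{\rm TV}(N,{\rm Poisson}(m))^2\le1-\Var N/m\longrightarrow0 .
\]
This proves (i).

\subsection{A maximal inequality}

\begin{lem}\label{L:max}
Let $\eps\in(0,1)$, $t\ge t_0(\eps)$, $8\le k\le\log t$ and $0\le s\le(1-\eps)t$. Then, with $C$ independent of $\eps$,
\[
\Big\|\sup_{s\le u\le s+\eps t}|\bar N(u)-\bar N(s)|\Big\|_k\le C\eps^{1/4}\sqrt{kR(t)} .
\]
\end{lem}

\begin{proof}
Let $u<u'\le t$ and $I:=N(u')-N(u)$. Let $U$ be the number of particles that are at $0$ at some time in $[u,u']$. Removing a segment changes $I$ by at most $1$. It changes $I$ only if the segment is alive at exactly one of the times $u,u'$, and there are at most $2U$ such segments. By Proposition~\ref{P:ent},
\[
\Ent e^{\lambda I}\le2\lambda^2\E[Ue^{\lambda I}],\qquad|\lambda|\le1 .
\]
Write $U=U_0+I$, where $U_0$ counts the particles already present at time $u$. Since $\sum_x\P_x(T_0\le u'-u)=r(u'-u)$, \eqref{sub} and \eqref{mu} give
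\[
\log\E e^{2U_0}\le(e^2-1)\mu_0(t)r(u'-u).
\]
The same bound holds for $I$, which is stochastically dominated by $N(u'-u)$. By Cauchy--Schwarz and Lemma~\ref{L:Herbst},
\[
\log\E e^{\lambda(I-\E I)}\le C\lambda^2\mu_0(t)r(u'-u),\qquad|\lambda|\le1/2 .
\]
It follows that $\|I-\E I\|_k\le C\big(\sqrt{k\mu_0(t)r(u'-u)}+k\big)$.

Now chain over the dyadic subdivisions of $[s,s+\eps t]$, down to a mesh in $[1,2)$. By \eqref{scal}, level $n$ contributes at most
\[
C2^{n/k}\big(\eps^{1/4}2^{-n/4}\sqrt{kR(t)}+k\big).
\]
The sum over levels is at most $C\eps^{1/4}\sqrt{kR(t)}+Ckt^{1/8}\log t$, and the second term is negligible because $R(t)\ge c\sqrt t$. Times between grid points add at most $2\gamma$, since $N$ is monotone and $0\le m'\le\gamma$.
\end{proof}

\subsection{The law of the iterated logarithm}

Put $\phi(t):=\sqrt{2R(t)\log\log t}$. For the upper bound let $t_n:=(1-\eps)^{-n}$. The first inequality in \eqref{conc} gives
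\[
\P\big(|\bar N(t_n)|>(1+\eps)\phi(t_n)\big)\le n^{-(1+\eps)^2+o(1)},
\]
which is summable. Apply Lemma~\ref{L:max} with $k=\lceil2\log\log t_n\rceil$ and Markov's inequality. Except with probability $O(n^{-2})$, the oscillation of $\bar N$ on $[t_{n-1},t_n]$ is at most $C\eps^{1/4}\phi(t_n)$. Since $R$ is concave, $R(t_{n-1})\ge(1-\eps)R(t_n)$. Borel--Cantelli and $\eps\downarrow0$ give $\limsup|\bar N|/\phi\le1$ a.s.

For the lower bound let $t_n:=n^n$. Apply Proposition~\ref{P:couple} with $\lambda=\pm L^{1/4}\sqrt{(\log\log t)/R}$, which is admissible for large $t$. We obtain
\[
\P(|D(t)|>\eps\phi(t))\le2\exp\big((C-\eps L(t)^{1/4})\log\log t\big).
\]
As $L\to\infty$, this is summable along $(t_n)$. So $D(t_n)=o(\phi(t_n))$ a.s. By Markov's inequality, the same is true of $\eta_0(t_n)$.

Split $\widetilde N(t_n)=N_n'+N_n''$, where $N_n'$ counts the atoms with $s\le t_{n-1}$. By the concavity of $r$,
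\[
\E N_n'\le\mu_0(t_n)r(t_n)\,t_{n-1}/t_n=o(R(t_n)).
\]
Poisson tail bounds then give $N_n'-\E N_n'=o(\phi(t_n))$ a.s. The $N_n''$ are independent Poisson variables with means $(1+o(1))R(t_n)$. By Stirling's formula, for each sign,
\[
\P\big(\pm(N_n''-\E N_n'')>(1-\eps)\phi(t_n)\big)=n^{-(1-\eps)^2+o(1)}.
\]
The second Borel--Cantelli lemma completes the proof of (ii).

\subsection{The functional limit}

By the bounds at the start of this section, we may replace $\bar N$ by $\widetilde N-\E\widetilde N$ in the finite-dimensional distributions. The variables $\widetilde N(st)$ count the atoms of one Poisson process in deterministic sets. For $0<s\le s'$,
\[
\Cov\big(\widetilde N(st),\widetilde N(s't)\big)=\int_0^{st}\mu_0(u)g(s't-u)\,du .
\]
By \eqref{murho} and \eqref{scal}, $\mu_0(u)\sim L(t)$ uniformly on $[\eps t,st]$. By the concavity of $r$, the range $u\le\eps t$ contributes $O(\eps R(t))$. The covariance is therefore
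\[
L(t)\big(r(s't)-r((s'-s)t)\big)+o(R(t))=R(t)\big((s')^\alpha-(s'-s)^\alpha+o(1)\big).
\]
The central limit theorem for Poisson counts gives convergence of the finite-dimensional distributions to those of $\mathcal G$.

Cover $[0,t]$ by $\lceil1/\eps\rceil$ intervals of length $\eps t$. By Lemma~\ref{L:max} with $k=8$, the probability that $\bar N$ oscillates by more than $\delta\sqrt{R(t)}$ on one of them is at most $C\eps/\delta^8$ for large $t$. This gives tightness on $[0,1]$, with continuous limits. Other time intervals follow by scaling, and (iii) is proved.\qed

\appendix

\section{Random walk estimates}

Decomposing at the last exit from a site gives $r(t)=1+\int_0^tg(u)\,du$. In particular $r$ is concave. With $dr$ denoting the measure $\delta_0+g(u)\,du$, the same decomposition gives
\begin{equation}\label{last}
\int_{[0,t]}p(t-s)\,dr(s)=1 .
\end{equation}

We use Kesten's concentration inequality \cite{K69} in the following form. If $Y_1,Y_2,\dots$ are i.i.d.\ in $\Z^d$ and $q:=\max_x\P(Y_1=x)<1$, then
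\begin{equation}\label{Kesten}
\max_x\P(Y_1+\dots+Y_n=x)\le\frac{Cq}{\sqrt{n(1-q)}},
\end{equation}
with an absolute constant $C$. This follows from the statement for concentration functions on $\R$ by embedding the group $\Z^d$ in $\R$ and letting the interval lengths tend to $0$.

\begin{lem}\label{L:rw}
For every walk, $t\le r(t)G(t)\le2t$ and $g(t)G(t)\le1$. Moreover,
\begin{gather}
\|p_t\|_\infty\le C(1+t)^{-1/2},\qquad1-p(t)\ge c\,(t\wedge1),\label{pt}\\
G(t)\le C\sqrt{t/s}\;G(s),\qquad r(s)\le C\sqrt{s/t}\;r(t)\qquad(1\le s\le t).\label{scal}
\end{gather}
In particular $G(t)\le C\sqrt t$ and $r(t)\ge c\sqrt t$.
\end{lem}

\begin{proof}
Integrating \eqref{last} gives $\int_{[0,t]}G(t-s)\,dr(s)=t$. Using this at $t$ and at $2t$ proves the first claim. The second follows from \eqref{last} because $g$ is nonincreasing. The first bound in \eqref{pt} is \eqref{Kesten} with $Y_1=X_1$. The second follows from it and from $1-p(t)\ge te^{-t}$.

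For \eqref{scal}, let $Y_1$ be the position of $X$ at an independent exponential time with mean $s\geq1$. By the strong Markov property, the largest atom $q$ of $Y_1$ is at $0$, and $q\le CG(s)/s$. By \eqref{pt}, $q\le1-c$. For $n=\lceil2t/s\rceil$, Markov's inequality gives
\[
\sum_{k=1}^n\P(Y_1+\dots+Y_k=0)=\frac1s\int_0^\infty p(u)\,\P({\rm Poisson}(u/s)<n)\,du\ge\frac{G(t)}{2s}.
\]
By \eqref{Kesten}, the left side is at most $C\sqrt n\,G(s)/s$. This proves the bound on $G$. The bound on $r$ follows from $t\le r(t)G(t)\le2t$.
\end{proof}

\section{Asymptotics of lattice heat equations}

Let $f$ and $b\ge0$ be measurable and locally bounded, and let $\chi$ solve
\begin{equation}\label{lin}
\partial_t\chi=\Lrw\chi+\big(f(t)-b(t)\chi_0(t)\big)\delta_0,\qquad\chi(0)\equiv0 .
\end{equation}
Put $q(s,t):=\E\exp\big(-\int_s^tb(u)\one_{\{X_{u-s}=0\}}du\big)$.

\begin{lem}\label{L:lin}
\begin{itemize}
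\item[\rm(a)] We have $\sum_x\chi_x(t)=\int_0^tf(s)q(s,t)\,ds$. If $f\ge0$, then $0\le\chi_x(t)\le\int_0^tf(s)p_{t-s}(x)\,ds$.
\item[\rm(b)] For $t'\le t$, we have $\int_0^{t'}b(s)q(s,t)\,ds\le r(t')$.
\item[\rm(c)] If $G(t)\inf_{[0,t]}b\to\infty$, then $\int_0^tb(s)q(s,t)\,ds\sim r(t)$.
\item[\rm(d)] If $f\ge0$ and $f/b\to0$, then $\chi_0(t)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the Feynman--Kac formula. Next, the Markov property gives
\begin{equation}\label{q}
1-q(s,t)=\int_s^tp(u-s)b(u)q(u,t)\,du .
\end{equation}
Integrating against $dr(s)$ and using \eqref{last}, we get
\[
\int_0^tb(u)q(u,t)\,du=\int_{[0,t]}(1-q(s,t))\,dr(s).
\]
Since $q(s,t)\le q(s,t')$ for $s\le t'\le t$, this proves (b).

For constant $b$, $q(s,t)$ is nondecreasing in $s$, so \eqref{q} gives $q(s,t)\le1/(1+bG(t-s))$. For general $b$ the same bound holds with $\inf_{[0,t]}b$, by monotonicity. Under the assumption of (c), \eqref{scal} therefore shows that $q(s,t)\to0$ uniformly in $s\le(1-\eps)t$. As $r((1-\eps)t)\ge(1-\eps)r(t)$, part (c) follows.

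For (d), choose $s_0$ such that $f\le\eps b$ on $[s_0,\infty)$. By (a) and \eqref{pt}, the source on $[0,s_0]$ contributes $o(1)$ to $\chi_0(t)$. The rest contributes at most $\eps$, because the constant $\eps$ solves the equation with source $\eps b$ and nonnegative initial data.
\end{proof}

Under \eqref{finvar}, finer asymptotics for $\rho_0$ are given in \cite{B03} and \cite[App.~A]{BS17}. The following bounds need only recurrence.

\begin{lem}\label{L:rho}
The function $\rho_0$ is nondecreasing. If $X$ is recurrent, then
\[
\beta(t)G(t)\le\rho_0(t)\le C\beta(t)G(t)\quad(t\ge1),\qquad\rho_0(t)\sim L(t),\qquad R(t)\sim r(t)L(t).
\]
\end{lem}

\begin{proof}
The difference $\rho(h+\cdot)-\rho(\cdot)$ solves an equation of the form \eqref{lin} with $f=0$, but with nonnegative initial data. So it is nonnegative. Hence $\beta$ is nonincreasing, and
\[
\rho_0(t)=\int_0^tp(t-s)\beta(s)\,ds\ge\beta(t)G(t).
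\]
In the recurrent case this forces $\rho_0\to\infty$. By \eqref{last},
\begin{equation}\label{Rr}
R(t)=\int_0^t\beta(s)\,ds=\int_{[0,t]}\rho_0(t-s)\,dr(s).
\end{equation}
By \eqref{scal}, there is a constant $A$ with $r(At)\ge2r(t)$ for all $t\ge1$. Then
\[
At\beta(t)\ge R(t+At)-R(t)\ge\rho_0(t)\big(r(At)-r(t)\big)\ge\rho_0(t)\,t/G(t),
\]
which is the upper bound on $\rho_0$. Taking logarithms in the two bounds gives $\rho_0+\log\rho_0=L+O(1)$, so $\rho_0\sim L$. Finally, \eqref{Rr} gives
\[
(1-\eps)\rho_0(\eps t)r(t)\le R(t)\le\rho_0(t)r(t),
\]
and $L(\eps t)\sim L(t)$ by \eqref{scal}.
\end{proof}

\end{document}
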